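\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\kt}{\mathfrak{t}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sL}{\mathsf{L}}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Metric comparison of K\"ahler quotients]{Metric comparison of K\"ahler quotients of compact group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a compact connected Lie group and $X$ a compact K\"ahler Hamiltonian $K$-manifold with moment polytope $\Delta$. We prove that the natural correspondence between two K\"ahler quotients $X_\alpha$ and $X_\beta$ changes distances by at most $C|\alpha-\beta|^{1/2}$, with one constant $C$ for all $\alpha,\beta\in\Delta$. In particular, the modifications which Wang and Yang attach to the walls of a torus action are almost isometries, and $X_\alpha$ is H\"older continuous in $\alpha$ for the Gromov--Hausdorff distance. The exponent $1/2$ is optimal. Nothing is assumed about stabilizers, and the levels may lie on walls of any codimension, on the boundary of $\Delta$, or on the boundary of the Weyl chamber. The main step is a uniform bound for the total curvature of shortest paths in the level sets.
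\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $K$ be a compact connected Lie group with complexification $G$, and let $(X,ds^2,G,\Phi)$ be a compact connected K\"ahler Hamiltonian $K$-manifold. This means that $G$ acts holomorphically, $K$ preserves the metric, and $\Phi$ is an equivariant moment map. Fix a maximal torus $T$ and a closed Weyl chamber $\kt_+$, and put $\Delta=\Phi(X)\cap\kt_+$. For each $\alpha\in\Delta$, the quotient $X_\alpha=\Phi^{-1}(K\alpha)/K$ is a normal complex space with an induced K\"ahler structure \cite{HL94,Sj95}.

The dependence of $X_\alpha$ on $\alpha$ was studied in symplectic geometry by Duistermaat--Heckman \cite{DH82} and Guillemin--Sternberg \cite{GS89}, and in algebraic geometry by Dolgachev--Hu \cite{DH98} and Thaddeus \cite{Th96}. Parts of the algebraic theory were carried over to K\"ahler manifolds by Fujiki \cite{Fu96} and Wang \cite{Wa21}. Wang and Yang \cite[Problem 1.1]{WY26} recently posed the following problem for tori, and they raise the case of a general group at the end of their paper.

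\begin{prob}\label{prob}
Describe the dependence of $X_\alpha$ on $\alpha$ as a K\"ahler space, and in particular the way in which a regular quotient degenerates to a singular one.
\end{prob}

For $K=T$, a regular value $\xi$ and an adjacent critical value $\epsilon\in\operatorname{int}\Delta$, they construct a proper modification $f_{\xi,\epsilon}:X_\xi\to X_\epsilon$. At a wall separating two subpolytopes they also determine its fibers and compare the K\"ahler classes \cite[Theorems 1.1, 1.2, 1.4]{WY26}. These results concern the complex structures and the cohomology classes. They do not compare the metrics.

The closest metric result known to us is due to Fujita--Kitabeppu--Mitsuishi \cite{FKM20}. They prove Gromov--Hausdorff convergence of toric manifolds with their Guillemin metrics when the Delzant polytopes converge to a Delzant polytope with the same number of facets. La Nave--Tian \cite{LT09} relate reduced metrics to the K\"ahler--Ricci flow. Gromov--Hausdorff convergence at a contraction is known for some special families of metrics, see for example \cite{SW11,FPS24}.

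\subsection{Summary of the results}
Let $Y=X\times K/T$, so that $Y=X$ when $K$ is a torus. Each $\alpha\in\Delta$ determines a dense open set $Y^{ss}_\alpha\subset Y$ of semistable points and a quotient map $\Pi_\alpha:Y^{ss}_\alpha\to X_\alpha$. The reduced K\"ahler structure defines a length distance $d_\alpha$ on $X_\alpha$. The definitions are recalled in Section \ref{sec:pre}.

\begin{thm}\label{main}
There is a constant $C$ such that, for all $\alpha,\beta\in\Delta$ and all $y,y'\in Y^{ss}_\alpha\cap Y^{ss}_\beta$,
\begin{equation}\label{eq:main}
\bigl|d_\alpha(\Pi_\alpha y,\Pi_\alpha y')-d_\beta(\Pi_\beta y,\Pi_\beta y')\bigr|\le C|\alpha-\beta|^{1/2}.
\end{equation}
Consequently, the Gromov--Hausdorff distance between $(X_\alpha,d_\alpha)$ and $(X_\beta,d_\beta)$ is at most $C|\alpha-\beta|^{1/2}$.
\end{thm}

Any number of walls may lie between $\alpha$ and $\beta$, and the two quotients may be singular or of different dimensions. For a torus and regular values, the correspondence $\Pi_\alpha y\leftrightarrow\Pi_\beta y$ is the bimeromorphic wall-crossing map. For the natural morphisms we obtain the following.

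\begin{cor}\label{cor:main}
Let $\xi\in\Delta$ be a regular value of $\Phi$ in the open Weyl chamber, and let $\epsilon\in\Delta$ satisfy $Y^{ss}_\xi\subset Y^{ss}_\epsilon$. Then the induced holomorphic map $f_{\xi,\epsilon}:X_\xi\to X_\epsilon$ is surjective, and
\[
\bigl|d_\epsilon(f_{\xi,\epsilon}(p),f_{\xi,\epsilon}(p'))-d_\xi(p,p')\bigr|\le C|\xi-\epsilon|^{1/2}\qquad(p,p'\in X_\xi).
\]
In particular, every fiber has diameter at most $C|\xi-\epsilon|^{1/2}$. If $\epsilon\in\operatorname{int}\Delta$, then $f_{\xi,\epsilon}$ is a proper modification.
\end{cor}

The inclusion holds whenever $\xi$ lies in a chamber and $\epsilon$ in its closure (Proposition \ref{flow}). For $K=T$ it holds in the situation of \cite[Theorem 1.1]{WY26}, so the corollary contains that theorem. The holomorphic assertions are of the kind familiar from \cite{DH98,Fu96,Wa21}; our contribution is the estimate. Its exponent cannot be increased, even at an interior wall of a circle action (Proposition \ref{sharp}).

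The proof rests on a property of geodesics. For $\alpha$ in a chamber, $X_\alpha$ is the quotient of a submanifold $Z_\alpha\subset Y$. The second fundamental form of $Z_\alpha$ may become unbounded near a wall, but shortest paths bend only by a bounded amount.

\begin{thm}[see Theorem \ref{total} and Corollary \ref{deriv}]\label{main2}
Suppose that some point of $X$ has finite stabilizer. There is a constant $C$ such that, for every $\alpha$ in a chamber, every shortest path in $Z_\alpha$ between two $K$-orbits has total curvature at most $C$ in $Y$.
\end{thm}

We use three ideas from earlier work. K\"ahler reduction does not decrease holomorphic sectional curvature; this follows from a formula of Kobayashi \cite{Ko87}, see also \cite{Zh26}. The variation of a geodesic $\gamma$ in the direction $J\dot\gamma$ is due to Tsukamoto \cite{Ts57}. For nonabelian groups we need a uniform version of the theorem of Li--Petersen \cite{LP26} that flag manifolds have positive holomorphic sectional curvature. Together these bound the total curvature on each dyadic piece of a geodesic. To sum over the pieces, we subtract from the variation field the rotation field of an approximate tangent cone.

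\subsection{Outline of the paper}
Section \ref{sec:pre} sets up the quotients and the chambers. Section \ref{sec:chamber} contains the variation formulas, and Section \ref{sec:total} bounds the total curvature. In Section \ref{sec:wall} we identify the limit of the distances at a wall. The main results are proved in Section \ref{sec:proof}. Appendix \ref{app} contains the estimates on flag manifolds, which are not needed for tori.

\subsection*{Convention}
The letters $c,C$ denote positive constants, which may change from line to line. Except in Section \ref{sec:wall}, they and the constants implied by $O(\cdot)$ depend only on the Hamiltonian manifold and on choices fixed once and for all. The sign of the curvature tensor is such that $\Rm(v,w,w,v)>0$ on a round sphere.

\section{K\"ahler quotients and their distance functions}\label{sec:pre}

\subsection{The quotients}
We identify $\kk^*$ with $\kk$ by an invariant inner product, write $g$ for the Riemannian metric of $X$, and fix signs so that $\nabla\Phi^\eta=J\eta_X$.

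Put $\F=K/T$ and $\phi_\alpha(kT)=-\Ad_k\alpha$ for $\alpha\in\kt$. We give $\F$ the invariant complex structure for which, for every $\alpha\in\kt_+$, the map $\phi_\alpha$ descends to the moment map of an invariant K\"ahler metric on $\F_\alpha=K/K_\alpha$. Write $\alpha=\alpha_0+\sum_ia_i\varpi_i$, where $\alpha_0$ is central, the $\varpi_i$ are the fundamental weights and $a_i\ge0$. Let $g_i$ be the pull-back to $\F$ of the metric of $\F_{\varpi_i}$, and let $|\cdot|_i$ be its seminorm. The tensor and the map
\[
g_\alpha=g+\sum_ia_ig_i,\qquad \Psi_\alpha=\Phi+\phi_\alpha
\]
on $Y=X\times\F$ descend to a K\"ahler metric and a moment map on $Y_\alpha=X\times\F_\alpha$. Let $Z_\alpha\subset Y_\alpha$ be the zero level. It projects bijectively onto $\Phi^{-1}(K\alpha)$, so $X_\alpha=Z_\alpha/K$ is a subset of $X/K$.

We use the following standard facts \cite{Ki84a,Ki84b,HL94,Sj95}.
\begin{itemize}
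\item[(i)] The set $\Delta$ is a convex polytope. The fibers of the moment map of a compact connected Hamiltonian manifold, for a compact connected group, are connected.
\item[(ii)] For $\alpha\in\Delta$, the points of $Y_\alpha$ whose $G$-orbit closure meets $Z_\alpha$ form a dense open set. Such a closure meets $Z_\alpha$ in one $K$-orbit, and the resulting map onto $X_\alpha$ is an analytic Hilbert quotient.
\item[(iii)] The orbits with infinite stabilizer form an analytic subset of $X_\alpha$. Over its complement, each fiber of the quotient map is a single $G$-orbit. The points of these fibers are called \emph{stable}.
\end{itemize}
We write $Y^{ss}_\alpha$ for the inverse image in $Y$ of the open set in (ii), and $\Pi_\alpha:Y^{ss}_\alpha\to X_\alpha$ for the induced map.

\begin{defn}
For $p,p'\in X_\alpha$, the distance $d_\alpha(p,p')$ is the infimum of the lengths in $Y_\alpha$ of the Lipschitz paths in $Z_\alpha$ joining the orbit $p$ to the orbit $p'$.
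\end{defn}

On each stratum of $X_\alpha$, the reduced K\"ahler metric is the quotient of the metric induced from $Y_\alpha$. Thus $d_\alpha$ is the length distance of the reduced K\"ahler structure. At a regular level it is the Riemannian distance of the orbifold $X_\alpha$.

To prove Theorem \ref{main} we may assume that some point has finite stabilizer. Indeed, take a faithful unitary representation $V_0$ of $K$, and let $K$ act on $V=\operatorname{End}(V_0)\oplus\mathbb C$ by left multiplication on the first summand. Let $S^1$ act on $V$ by scalars. Then $K\times S^1$ has a free orbit in $X\times\mathbb P(V\oplus\mathbb C)$. Normalize the moment map of the second factor to vanish at the fixed point $o=[0:1]$, which is then the only zero of its $S^1$-component. The level set at $(\alpha,0)$ is $Z_\alpha\times\{o\}$, and the quotient map sends $(y,o)$ to $\Pi_\alpha y$. So the theorem for the product implies the theorem for $X$.

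\emph{From now on, some point of $X$ has finite stabilizer.} In particular, $\Delta$ has nonempty interior in $\kt$.

\subsection{Chambers}
By \cite{MS80}, every compact Riemannian $K$-manifold has an equivariant isometric embedding in an orthogonal representation. Fix such embeddings $\iota_0:X\to\cE_0$ and $\iota_i:\F_{\varpi_i}\to\cE_i$. We regard $\iota_i$ as a map on $\F$, and put $\cE=\cE_0\oplus\bigoplus_i\cE_i$.

\begin{lem}\label{decomp}
There is a finite set $\Theta\subset\kt$ of unit vectors with the following property. Every $\eta\in\kk$ is a sum of at most $\dim T$ terms $c_j\theta_j$, with $c_j\ge0$ and $\theta_j\in\Ad_K\Theta$, such that
\[
c_j|\theta_{j,Y}|\le|\eta_Y|
\]
at every point of $Y$ and for every $g_\alpha$.
\end{lem}

\begin{proof}
We may assume $\eta\in\kt$. The weights of $T$ on $\cE$, together with a basis of $\kt^*$, cut $\kt$ into pointed polyhedral cones. Let $\Theta$ consist of the unit generators of their edges, and write $\eta=\sum c_j\theta_j$ inside one cone. Each weight $\chi$ has a constant sign on that cone, so $c_j|\chi(\theta_j)|\le|\chi(\eta)|$. Now use
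\[
|\eta_Y(x,b)|^2=|\eta\,\iota_0(x)|^2+\sum_ia_i|\eta\,\iota_i(b)|^2
\]
and decompose into weight spaces.
\end{proof}

We shall use the following observation twice.
\begin{itemize}
\item[($\dagger$)] Let $\theta$ be a Killing field on a compact manifold, and let $F$ be a smooth function invariant under its flow. If $F$ is constant on a component of the zero set of $\theta$, then near that component it differs from the constant by $O(|\theta|^2)$.
\end{itemize}
Indeed, the normal spaces contain no invariant vector, so $dF$ vanishes along the component. Moreover, $|\theta|$ is comparable to the distance from the component.

\begin{lem}\label{walls}
There is a finite union $\mathcal W\subset\kt$ of affine hyperplanes, containing the Weyl walls, such that with $\rho(\alpha)=\dist(\alpha,\mathcal W)$ we have
\begin{equation}\label{eq:sigma}
|\eta_Y|^2\ge c\,\rho(\alpha)|\eta|^2\quad\text{on }Z_\alpha
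\end{equation}
for all $\eta\in\kk$ and $\alpha\in\Delta\setminus\mathcal W$.
\end{lem}

\begin{proof}
Let $\mathcal W$ consist of the Weyl walls and the hyperplanes $\langle w\alpha,\theta\rangle=m$, where $w$ is in the Weyl group, $\theta\in\Theta$, and $m$ is a critical value of $\Phi^\theta$. Note that $a_i\ge c\rho(\alpha)$. By Lemma \ref{decomp} and equivariance, it suffices to treat $\eta=\theta\in\Theta$.

Let $(x,b)\in Z_\alpha$ and $\ell=|\theta_X(x)|^2+\sum_ia_i|\theta_\F(b)|_i^2$. Fix a small $c_1>0$. If $\ell\ge c_1a_i$ for some $i$, we are done. Otherwise $b$ is close to a component of the zero set of $\theta_\F$, and this component contains a $T$-fixed point $wT$. Applying ($\dagger$) on each $\F_{\varpi_i}$ gives
\[
|\phi^\theta_\alpha(b)+\langle w\alpha,\theta\rangle|\le C\sum_ia_i|\theta_\F(b)|_i^2.
\]
By ($\dagger$) and compactness, $|\Phi^\theta(x)-m|\le C|\theta_X(x)|^2$ for some critical value $m$. Since $\Psi_\alpha^\theta(x,b)=0$, we obtain $\rho(\alpha)\le|\langle w\alpha,\theta\rangle-m|\le C\ell$.
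\end{proof}

For $\alpha\in\Delta\setminus\mathcal W$, zero is therefore a regular value of $\Psi_\alpha$ on $Y_\alpha=Y$, and $\alpha$ is an interior point of $\Delta$. Hence $\Delta$ is the union of the closures of finitely many components $\cC$ of $\kt\setminus\mathcal W$, which we call \emph{chambers}.

Fix a point $\xi_\cC$ in each chamber. For $\alpha,\beta\in\overline\cC$ put $s_0=\min(1,|\alpha-\beta|)$, and let $\Gamma_{\alpha\beta}$ be the broken line with successive vertices
\[
\alpha,\qquad \alpha+s_0(\xi_\cC-\alpha),\qquad \beta+s_0(\xi_\cC-\beta),\qquad \beta.
\]
Since $\rho$ is concave on $\overline\cC$, we have $\rho(\alpha+s(\xi_\cC-\alpha))\ge cs$ for $0\le s\le1$. The integral with respect to arc length thus satisfies
\begin{equation}\label{eq:line}
\int_{\Gamma_{\alpha\beta}}\rho^{-1/2}\le C|\alpha-\beta|^{1/2}.
\end{equation}

\section{Quotients inside a chamber}\label{sec:chamber}

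\subsection{Natural morphisms}
Let $\alpha(s)$ be a smooth path in a chamber $\cC$, with velocity $\nu$. On $Z_{\alpha(s)}$ define a $\kk$-valued function $\zeta$ and a vector field $V$ by
\begin{equation}\label{eq:V}
\langle\zeta_Y,\eta_Y\rangle=-\phi_\nu^\eta\quad(\eta\in\kk),\qquad V=J\zeta_Y.
\end{equation}
Then $d\Psi^\eta_\alpha(V)+\partial_s\Psi^\eta_{\alpha}=0$. So $V$ integrates to equivariant diffeomorphisms between the manifolds $Z_{\alpha(s)}$, and each trajectory stays in one $G$-orbit. By \eqref{eq:sigma},
\begin{equation}\label{eq:speed}
|V|\le C|\nu|\rho^{-1/2}.
\end{equation}

\begin{prop}\label{flow}
The set $Y_\cC=Y^{ss}_\alpha$ does not depend on $\alpha\in\cC$. For every $\epsilon\in\overline\cC$ we have $Y_\cC\subset Y^{ss}_\epsilon$ and $\Pi_\epsilon(Y_\cC)=X_\epsilon$. For $y\in Y_\cC$ and $\alpha,\beta\in\overline\cC$, the points $\Pi_\alpha y$ and $\Pi_\beta y$ are at distance at most $C|\alpha-\beta|^{1/2}$ in $X/K$.
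\end{prop}

\begin{proof}
For $\alpha\in\cC$ we have $Y^{ss}_\alpha=G\cdot Z_\alpha$, so the first assertion follows from the flow.

Follow a trajectory $(x(s),b(s))$ along the segment from $\xi_\cC$ to $\epsilon$. By \eqref{eq:speed}, the curve $x(s)$ has finite length, so it converges. Then $\phi_\epsilon(b(s))$ converges too. Since $\phi_\epsilon$ embeds $\F_\epsilon$ in $\kk$, the image of the trajectory in $Y_\epsilon$ converges to a point of $Z_\epsilon$. Thus $Y_\cC\subset Y^{ss}_\epsilon$, and the limit represents the image of the trajectory under $\Pi_\epsilon$.

The set $\Pi_\epsilon(Y_\cC)=\Pi_\epsilon(Z_{\xi_\cC})$ is dense and compact, so it equals $X_\epsilon$. The last assertion follows from \eqref{eq:line} and \eqref{eq:speed}.
\end{proof}

\subsection{Variation formulas}
Fix $\alpha\in\cC$. Norms and covariant derivatives refer to $g_\alpha$. Let $A_\eta$ be the Hessian of $\Psi_\alpha^\eta$, so that
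\[
A_\eta(v,w)=\langle J\nabla_v\eta_Y,w\rangle=A_\eta(Jv,Jw).
\]
By a \emph{minimal geodesic} we mean a unit speed shortest path $\gamma:[0,L]\to Z_\alpha$ between two orbits. It is a geodesic of the compact connected manifold $Z_\alpha$. It is perpendicular to the orbits at its ends, and hence everywhere, because the $\eta_Y$ are Killing fields.

Put $u=\dot\gamma$. The normal space of $Z_\alpha$ consists of the vectors $J\eta_Y$. So both $u$ and $Ju$ are orthogonal to all $\eta_Y$ and $J\eta_Y$, and
\[
\nabla_tu=J\lambda_Y
\]
for a unique $\lambda(t)\in\kk$. Differentiating $\Psi^\eta_\alpha(\gamma)=0$ twice gives
\begin{equation}\label{eq:A}
A_\eta(u,u)=A_\eta(Ju,Ju)=-\langle\lambda_Y,\eta_Y\rangle.
\end{equation}
Let $H$ be the contribution of the factor $\F$ to $\Rm(Ju,u,u,Ju)$. By Lemma \ref{flag}(ii), $H\ge c\sum_ia_i|u|_i^4$. We put
\[
\varkappa=\bigl(|\lambda_Y|^2+H\bigr)^{1/2}.
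\]
Then $\varkappa\ge|\nabla_tu|$, and
\begin{equation}\label{eq:kappa}
|\lambda|\le C\rho^{-1/2}\varkappa,\qquad \sqrt{a_i}\,|u|_i^2\le C\varkappa.
\end{equation}

\begin{lem}\label{first}
Let $y,y'\in Y_\cC$, and put $D(s)=d_{\alpha(s)}(\Pi_{\alpha(s)}y,\Pi_{\alpha(s)}y')$. Then $D$ is locally Lipschitz, and for almost every $s$,
\[
|D'(s)|\le C|\nu|\rho^{-1/2}\int_0^{D(s)}\varkappa\,dt,
\]
where the integral is taken along a minimal geodesic between the two orbits.
\end{lem}

\begin{proof}
Through the flow of $V$, the function $D$ is the distance between two fixed orbits for a smooth family of metrics on a compact manifold. So it is locally Lipschitz, and it vanishes either identically or nowhere.

Move the minimal geodesic by the flow. Its length is at least $D$, with equality at the given $s$. Wherever $D'$ exists it therefore equals the derivative of that length. Writing $\nu=\nu_0+\sum\nu_i\varpi_i$, we get
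\[
D'(s)=\int\Bigl(\frac12\sum_i\nu_i|u|_i^2+\langle\nabla_tV,u\rangle\Bigr)dt.
\]
By \eqref{eq:V} and \eqref{eq:A},
\[
\langle\nabla_tV,u\rangle=A_\zeta(u,u)=-\langle\lambda_Y,\zeta_Y\rangle=\phi_\nu^\lambda.
\]
Now apply \eqref{eq:kappa} and $a_i\ge c\rho$.
\end{proof}

\begin{lem}\label{second}
Let $W$ be a vector field along $\gamma$ which is tangent to $Z_\alpha$ and vanishes at the ends. Let $\Xi(W)$ be the vector tangent to the orbit which is defined by
\[
\langle\Xi(W),\eta_Y\rangle=\langle\nabla_tW,\eta_Y\rangle+A_\eta(W,Ju)\qquad(\eta\in\kk).
\]
Then
\begin{equation}\label{eq:index}
\int_0^L\Bigl(|\nabla_tW|^2-\Rm(W,u,u,W)+A_\lambda(W,W)-|\Xi(W)|^2\Bigr)dt\ge0.
\end{equation}
\end{lem}

\begin{proof}
Let $\gamma_s$ be a variation in $Z_\alpha$ with fixed ends and variation field $W$. Differentiating $\Psi_\alpha^\lambda(\gamma_s)=0$ twice in $s$ gives
\[
\langle\nabla_tu,\nabla_s\partial_s\gamma_s\rangle=-A_\lambda(W,W)\qquad\text{at }s=0.
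\]
Hence the first three terms give the second derivative of the energy $\frac12\int|\dot\gamma_s|^2$.

Differentiating $\langle\dot\gamma_s,\eta_Y\rangle$ shows that the component of $\dot\gamma_s$ along the orbit is $s\,\Xi(W)+O(s^2)$. Acting on $\gamma_s$ by a suitable path in $K$ removes this component. It changes neither the norm of the other component nor the orbits of the ends. The resulting path has energy at least that of $\gamma$, which proves \eqref{eq:index}.
\end{proof}

\begin{cor}\label{hardy}
If an interval $I\subset[0,L]$ has length $|I|\le1$ and is at distance at least $|I|$ from both ends, then $\int_I\varkappa\,dt\le C$.
\end{cor}

\begin{proof}
Take $W=\varphi Ju$ for a function $\varphi$ vanishing at the ends. By \eqref{eq:A},
\[
\nabla_tW=\dot\varphi Ju-\varphi\lambda_Y,\qquad A_\lambda(W,W)=-\varphi^2|\lambda_Y|^2,\qquad \Xi(W)=-2\varphi\lambda_Y.
\]
The curvature of $X$ is bounded, so \eqref{eq:index} yields
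\[
\int\varphi^2\bigl(4|\lambda_Y|^2+H\bigr)\le\int\bigl(\dot\varphi^2+C\varphi^2\bigr).
\]
A cut-off function gives $\int_I\varkappa^2\le C/|I|$, and we apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Total curvature of minimal geodesics}\label{sec:total}

Corollary \ref{hardy} bounds each dyadic piece near an end of $\gamma$. In this section we show that these contributions are summable.

\begin{thm}\label{total}
For every $\alpha$ in a chamber and every minimal geodesic of length $L$ in $Z_\alpha$, we have $\int_0^L\varkappa\,dt\le C(1+L)$.
\end{thm}

\subsection{The scales of an orbit}
We first show that an orbit in a representation looks flat outside a bounded number of scales. Let $d$ be the bi-invariant distance on $K$.

\begin{lem}\label{scales}
Let a closed subgroup $K'\subset K$ act orthogonally on a Euclidean space $E$. There are constants $C,N$, depending on this representation, with the following property. For each $p\in E$ there is a set $S(p)\subset(0,\infty)$ of at most $N$ elements such that, whenever $0<r\le R$ and $S(p)\cap(r,R)=\emptyset$, some $q\in E$ satisfies
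\begin{equation}\label{eq:q}
|p-q|\le Cr,\qquad R\,d(k,K'_q)\le C|kq-q|\quad(k\in K').
\end{equation}
\end{lem}

\begin{proof}
We use induction on $\dim E$, for all $K'$ at once. If $E$ has a nonzero fixed vector, we split off the fixed subspace and apply the induction hypothesis. Suppose that it has none. The case $p=0$ is trivial, and by scaling we may assume $|p|=1$.

Cover the unit sphere by finitely many tubular neighborhoods of orbits. After moving $p$ by $K'$, we have $p=p_0+v$, where $p_0$ belongs to a fixed finite set of unit vectors and $v$ lies in the normal space $E_0$ of $K'p_0$ at $p_0$. We can arrange that $|v|$ is at most a third of the radius of the tube. The stabilizer $K_0$ of $p_0$ fixes the vector $p_0\in E_0$, so the lemma holds for $(K_0,E_0)$ by the first case. Put $S(p)=S(v)\cup\{1\}$.

If $r\ge1$, take $q=0$. Otherwise $R\le1$. If $r$ is larger than a fixed small constant, take $q=p_0$. In the remaining case, let $v_0\in E_0$ be the point which the lemma provides for $v$, and put $q=p_0+v_0$. This point lies in the tube of half the radius, and $K'_q=(K_0)_{v_0}$.

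Given $k\in K'$, let $k_0$ be a nearest element of $K_0$. The projection of the tube onto $K'p_0$ is equivariant and Lipschitz, so
\[
d(k,k_0)\le C|kp_0-p_0|\le C|kq-q|.
\]
It follows that $|k_0v_0-v_0|=|k_0q-q|\le C|kq-q|$, and hence $R\,d(k_0,K'_q)\le C|kq-q|$. Adding the two estimates proves \eqref{eq:q}.
\end{proof}

For $K'=K$, the second inequality in \eqref{eq:q} has two consequences. First,
\begin{equation}\label{eq:etaq}
|\eta q|\ge cR|\eta|\qquad(\eta\perp\kk_q).
\end{equation}
Secondly, the distance from $kq-q$ to the tangent space $\kk q$ is at most $C|kq-q|^2/R$. To see this, write $kq=e^\eta q$ with $|\eta|=d(k,K_q)\le C|kq-q|/R$. If $|\eta|$ is small, then
\[
|kq-q-\eta q|\le C|\eta||\eta q|\le C|\eta||kq-q|.
\]
If it is not small, then $|kq-q|\ge cR$ and the assertion is trivial.

By Federer's criterion \cite[Theorem 4.18]{Fe59}, the second consequence says that the orbit $Kq$ has reach at least $cR$. The function $h_0=\frac12\dist(\cdot,Kq)^2$ is therefore smooth within distance $cR$ of the orbit, and there
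\begin{equation}\label{eq:h0}
|\nabla h_0|^2=2h_0,\qquad \operatorname{Hess}h_0=\mathsf N+O\bigl(\dist(\cdot,Kq)/R\bigr).
\end{equation}
Here $\mathsf N$ is the orthogonal projection onto the normal space of $Kq$ at the nearest point.

\subsection{An almost radial function}
Fix a minimal geodesic $\gamma$. For a set $\sL$ of indices $i$, define an equivariant map
\[
\iota_\sL=\bigl(\iota_0,(\sqrt{a_i}\,\iota_i)_{i\in\sL}\bigr):Y\longrightarrow\cE,
\]
the remaining components being zero. Let $S$ consist of $1$, the numbers $\sqrt{a_i}$, and the elements of all the sets $S(\iota_\sL\gamma(0))$. Its cardinality is bounded independently of $\alpha$ and $\gamma$. Put
\[
\delta(\tau)=\max_{s\in S}\ \min(s/\tau,\tau/s).
\]

\begin{prop}\label{decay}
If $0<\tau\le\min(1,L/6)$, then $\int_\tau^{2\tau}\varkappa\,dt\le C\delta(\tau)^{1/14}$.
\end{prop}

By Corollary \ref{hardy}, we may assume in the proof that $\delta=\delta(\tau)$ is smaller than a fixed constant. Put
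\[
r=\delta\tau,\qquad R=\tau/\delta\le1.
\]
The interval $(r,R)$ does not meet $S$. Let $\sL=\{i: a_i\ge R^2\}$, so that $a_i\le r^2$ for $i\notin\sL$. Write
\[
\iota=\iota_\sL,\qquad g_*=\sum_{i\notin\sL}a_ig_i,
\]
and let $|\cdot|_*$ be the seminorm of $g_*$. The pull-back of the Euclidean metric by $\iota$ is $g_\alpha-g_*$. By Lemma \ref{flag}(iii), $|\nabla d\iota|\le C/R$.

Take $q$ as in Lemma \ref{scales} for $p=\iota\gamma(0)$, and put $h=h_0\circ\iota$. This invariant function is smooth near $\gamma([0,3\tau])$. Let $\cH=\nabla\nabla h$ be its Hessian operator, and define along $\gamma$
\[
e=|\cH u-u|+|\cH Ju-Ju|.
\]
Differentiating the identity $\langle J\eta_Y,J\nabla h\rangle=0$ gives
\begin{equation}\label{eq:Ah}
A_\eta(v,J\nabla h)=-\langle\eta_Y,\cH v\rangle.
\end{equation}

\begin{lem}\label{h}
At $\gamma(t)$, for $0\le t\le3\tau$, we have
\[
|\nabla h|^2\le2h\le C(r+t)^2,\qquad |\cH|\le C,\qquad |\Rm(J\nabla h,\cdot,\cdot,\cdot)|\le C\tau/R^2.
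\]
Moreover,
\begin{equation}\label{eq:e}
\int_r^{3\tau}\varkappa\,dt\le C\log(1/\delta),\qquad\int_0^{3\tau}e^2\,dt\le C\delta^{2/3}\tau.
\end{equation}
\end{lem}

\begin{proof}
The first estimate holds because $\iota$ is $1$-Lipschitz. The vector $J\nabla h$ is orthogonal to $\ker d\iota$, so the curvature estimate follows from Lemma \ref{flag}(iii). By \eqref{eq:h0} and the chain rule,
\[
\langle\cH v,w\rangle=\langle\mathsf N\,d\iota(v),d\iota(w)\rangle+O(\delta)|v||w|.
\]
In particular $|\cH|\le C$.

Let $v$ be $u$ or $Ju$. Let $q'$ be the point of $Kq$ nearest to $\iota\gamma(t)$, and let $\eta\perp\kk_{q'}$. Since $v\perp\eta_Y$ and $|\eta_Y|_*\le Cr|\eta|$, we have
\[
\langle d\iota(v),\eta q'\rangle=-g_*(v,\eta_Y)+O(\tau|\eta|)=O(\tau|\eta|).
\]
By \eqref{eq:etaq} this is $O(\delta|\eta q'|)$. Thus $\mathsf N\,d\iota(v)=d\iota(v)+O(\delta)$, and therefore
\[
e\le C\delta+2|u|_*.
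\]
The first inequality in \eqref{eq:e} follows from Corollary \ref{hardy} by dyadic subdivision. By \eqref{eq:kappa} we have $|u|_*^2\le\min(1,Cr\varkappa)$. Hence $\int_0^{3\tau}|u|_*^2\le Cr\log(1/\delta)$, which gives the second.
\end{proof}

Next we show that $\nabla h$ is almost tangent to $Z_\alpha$.

\begin{lem}\label{tangent}
On $\gamma([0,3\tau])$ we have $|dh(J\eta_Y)|\le C\delta^{1/6}\tau|\eta_Y|$ for all $\eta\in\kk$.
\end{lem}

\begin{proof}
By Lemma \ref{decomp}, it suffices to treat $\eta=\theta\in\Ad_K\Theta$. We prove two estimates.

\textbf{Step 1.} By \eqref{eq:Ah} and the $J$-invariance of $A_\theta$,
\[
\frac{d}{dt}\langle\nabla h,J\theta_Y\rangle=\langle\cH u,J\theta_Y\rangle-\langle\theta_Y,\cH Ju\rangle.
\]
Since $u\perp J\theta_Y$ and $Ju\perp\theta_Y$, the right-hand side has absolute value at most $e|\theta_Y|$. By Lemma \ref{flag}(i), $|\theta_Y|$ varies by at most $C\tau$ on $[0,3\tau]$. Also $|\nabla h|\le Cr$ at $t=0$, and $\int_0^{3\tau}e\le C\delta^{1/3}\tau$ by \eqref{eq:e}. Integration gives
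\begin{equation}\label{eq:far}
|dh(J\theta_Y)|\le C\delta^{1/3}\tau\,(|\theta_Y|+\tau).
\end{equation}

\textbf{Step 2.} Suppose that $|\theta_Y|\le\tau$ at the point $y=\gamma(t)$. Let $P$ be the orthogonal projection of $\cE$ onto $\ker\theta$, and put $z=\iota(y)$. The nonzero eigenvalues of $\theta$ lie in a fixed finite set, so $|z-Pz|\le C|\theta_Y|$. By invariance, $\nabla h_0(Pz)\in\ker\theta$. The Hessian of $h_0$ is bounded on the segment from $z$ to $Pz$, so
\[
|(1-P)\nabla h_0(z)|\le C|\theta_Y|.
\]
The map $P\,d\iota_0(J\theta_X)$ on $X$ is invariant under the flow of $\theta$ and vanishes on its zero set. The same holds for the corresponding map on each $\F_{\varpi_i}$. By ($\dagger$),
\[
|P\,d\iota(J\theta_Y)|\le C\Bigl(|\theta_X|^2+\sum_{i\in\sL}\sqrt{a_i}\,|\theta_\F|_i^2\Bigr)\le C|\theta_Y|^2/R.
\]
Since $|\nabla h_0(z)|\le C\tau\le CR$ and $|d\iota(J\theta_Y)|\le|\theta_Y|$, we conclude that
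\begin{equation}\label{eq:near}
|dh(J\theta_Y)|\le C|\theta_Y|^2.
\end{equation}
The lemma follows from \eqref{eq:near} if $|\theta_Y|\le\delta^{1/6}\tau$, and from \eqref{eq:far} otherwise.
\end{proof}

\subsection{Summation over the scales}

\begin{proof}[Proof of Proposition \ref{decay}]
\textbf{Step 1.} We show that $\gamma$ is almost radial. For $F=h\circ\gamma$, Lemma \ref{tangent} gives
\[
\ddot F=\langle\cH u,u\rangle+dh(J\lambda_Y)=1+O(e)+O(\delta^{1/6}\tau\varkappa).
\]
We have $F(r)=O(r^2)$ and $\dot F(r)=O(r)$. Integrating from $r$ and using \eqref{eq:e}, we find on $[r,3\tau]$ that
\[
\dot F=t+O(\delta^{1/7}\tau),\qquad 2F=t^2+O(\delta^{1/7}\tau^2).
\]
Put $U=J(tu-\nabla h)$. This field is tangent to $Z_\alpha$, because $u$ and $\nabla h$ are orthogonal to the orbits. On $[r,3\tau]$ it satisfies
\begin{equation}\label{eq:U}
|U|^2\le t^2-2t\dot F+2F\le C\delta^{1/7}\tau^2.
\end{equation}

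\textbf{Step 2.} We use $U$ as a variation field. From \eqref{eq:A}, \eqref{eq:Ah} and $\lambda_Y\perp Ju$ we obtain
\begin{align*}
\nabla_tU&=-t\lambda_Y+O(e),\\
A_\lambda(U,Ju)&=-t|\lambda_Y|^2+O(e|\lambda_Y|),\\
A_\lambda(U,U)&=tA_\lambda(U,Ju)-A_\lambda(U,J\nabla h)=-t^2|\lambda_Y|^2+O\bigl((te+|U|)|\lambda_Y|\bigr).
\end{align*}
Let $0\le\varphi\le1$ be supported in $[\tau/2,3\tau]$ and equal to $1$ on $[\tau,2\tau]$, with $|\dot\varphi|\le C/\tau$. Put
\[
W=\varphi U,\qquad m=\varphi t|\lambda_Y|,\qquad \hat e=e+|U|/\tau.
\]
Then
\[
|\nabla_tW|\le m+C\hat e,\qquad A_\lambda(W,W)\le-m^2+Cm\hat e,\qquad |\Xi(W)|\ge2m-C\hat e,
\]
where the last inequality comes from pairing $\Xi(W)$ with $\lambda_Y$. Lemma \ref{h} and $\tau\le\delta$ give
\[
\Rm(W,u,u,W)\ge\varphi^2t^2H-C\delta^2.
\]
Substituting in \eqref{eq:index}, we get
\[
\int\bigl(4m^2+\varphi^2t^2H\bigr)\le C\int_{\tau/2}^{3\tau}\bigl(m\hat e+\hat e^2+\delta^2\bigr).
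\]
We absorb the term $m\hat e$ on the left and apply \eqref{eq:e} and \eqref{eq:U}. The result is
\[
\tau^2\int_\tau^{2\tau}\varkappa^2\,dt\le C\delta^{1/7}\tau.
\]
The proposition follows by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{total}]
Summing geometric series gives $\sum_{j\in\mathbb Z}\delta(2^j)^{1/14}\le C\,\#S\le C$. By Proposition \ref{decay}, the intervals $[2^j,2^{j+1}]$ with $2^j\le\min(1,L/6)$ therefore contribute a bounded amount. The same holds at the other end of $\gamma$. The remainder is covered by at most $C(1+L)$ intervals to which Corollary \ref{hardy} applies.
\end{proof}

\begin{cor}\label{deriv}
The diameters of the spaces $(X_\alpha,d_\alpha)$, for $\alpha\in\cC$, are uniformly bounded. In Lemma \ref{first} we have $|D'|\le C|\nu|\rho^{-1/2}$ almost everywhere.
\end{cor}

\begin{proof}
Lemma \ref{first} and Theorem \ref{total} give $|(\log(1+D))'|\le C|\nu|\rho^{-1/2}$. Integrating from $\xi_\cC$ to $\alpha$ and using \eqref{eq:line}, we see that $D$ is bounded. The second assertion follows.
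\end{proof}

Since $\varkappa\ge|\nabla_t\dot\gamma|$, this also proves Theorem \ref{main2}.

\section{Quotients on the wall}\label{sec:wall}

We now show that the distances in a chamber converge to the distance of the limiting quotient. Fix $\epsilon\in\overline\cC$ and put $\alpha_s=\epsilon+s(\xi_\cC-\epsilon)$ for $0<s\le1$. No uniformity of the constants is needed in this section.

\begin{prop}\label{limit}
If $p_s,p_s'\in X_{\alpha_s}$ converge in $X/K$ to $p,p'\in X_\epsilon$ as $s\to0$, then
\[
d_{\alpha_s}(p_s,p_s')\longrightarrow d_\epsilon(p,p').
\]
Moreover, $d_\epsilon$ is finite and induces the quotient topology of $X_\epsilon$.
\end{prop}

\begin{proof}
\textbf{Step 1.} We have $g_{\alpha_s}\ge(1-s)g_\epsilon$, and $\Psi_\epsilon=O(s)$ on $Z_{\alpha_s}$. Project minimal geodesics from $Z_{\alpha_s}$ to $Y_\epsilon$. By the Arzel\`a--Ascoli theorem and the lower semicontinuity of length,
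\[
d_\epsilon(p,p')\le\liminf_{s\to0}d_{\alpha_s}(p_s,p_s').
\]
Let $\bar d(p,p')$ be the supremum of $\limsup d_{\alpha_s}(p_s,p'_s)$ over all families converging to $p$ and $p'$. It is finite by Corollary \ref{deriv}. By Proposition \ref{flow}, every point of $X_\epsilon$ is the limit of some family, so $\bar d$ satisfies the triangle inequality. We have $d_\epsilon\le\bar d$, and we must prove the opposite inequality.

\textbf{Step 2.} Let $x\in\Phi^{-1}(\epsilon)$ have stabilizer $K_0\subset K_\epsilon$, and let $\mathfrak m$ be the orthogonal complement of $\kk_0$ in $\kk_\epsilon$. By the local normal form of Marle and Guillemin--Sternberg \cite{GS84,Ma85}, a neighborhood of $Kx$ is equivariantly identified with a neighborhood of the zero section in $K\times_{K_0}(\mathfrak m\times E)$, in such a way that
\[
\Phi[k,m,w]=\Ad_k(\epsilon+m+\mu(w)).
\]
Here $E$ is a unitary representation of $K_0$ and $\mu$ is its quadratic moment map. For small $w$ with $\mu(w)=0$, let $p(w)\in X_\epsilon$ be the orbit of $[1,0,w]$. These points fill a neighborhood of $Kx$ in $X_\epsilon$.

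Put $\nu_s=\alpha_s-\epsilon$ and
\[
N(s,r)=\{(l,w)\in K_\epsilon\times E:\ |w|\le r,\ \mu(w)=\mathrm{pr}_{\kk_0}\Ad_l\nu_s\}.
\]
For $(l,w)\in N(s,r)$ and a small fixed vector $v\in E^{K_0}$, the point
\[
y_s(l,v+w)=\bigl([1,\mathrm{pr}_{\mathfrak m}\Ad_l\nu_s,\,v+w],\ lT\bigr)
\]
lies in $Z_{\alpha_s}$. For small $s$, every orbit in $X_{\alpha_s}$ near $Kx$ has a representative of this form.

The set $N(s,r)$ is connected. Indeed, collapsing the Hopf circles on the boundary of the ball $|w|\le r$ gives the symplectic cut $\mathbb P(E\oplus\mathbb C)$. Consider the zero level for the identity component of $K_0$ in the product of this cut and the orbit $K_\epsilon\cdot(-\nu_s)$. It is connected by fact (i) of Section \ref{sec:pre}, and $N(s,r)$ is its inverse image under a proper surjection with connected fibers.

After dividing $w$ by $r$, the sets $N(s,r)$ belong to one semialgebraic family of subsets of a bounded region. In such a family, two points of a connected member can be joined inside it by a path of uniformly bounded length \cite[Chapter 4]{YC04}. On $K_\epsilon/T\subset\F$ the metric $g_{\alpha_s}$ is $O(s)$. So the image of such a path under $y_s$ has length at most $C(r+\sqrt s)$. Letting $s\to0$ and then $r\downarrow|w|$, we obtain
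\begin{equation}\label{eq:normal}
\bar d(p(v),p(v+w))\le C|w|
\end{equation}
for small $v\in E^{K_0}$ and small $w$ with $\mu(w)=0$. In particular $\bar d(p,p)=0$. Since $d_\epsilon$ lies between the distance of $X/K$ and $\bar d$, it induces the quotient topology.

Next let $v\in E^{K_0}$ and $\eta\in\kk$. Choose a family $y_s(l_s,w_s)$ with $w_s\to0$. For small $|t|$, the paths $t\mapsto e^{t\eta}y_s(l_s,tv+w_s)$ lie in $Z_{\alpha_s}$. As $s\to0$, their speeds converge uniformly to the speed of
\[
\sigma(t)=e^{t\eta}\bigl([1,0,tv],K_\epsilon\bigr)\in Z_\epsilon.
\]
As $\bar d$ vanishes on the diagonal, it can be computed with any converging families. Hence
\begin{equation}\label{eq:along}
\bar d(p(0),p(tv))\le|t|\bigl(|\dot\sigma(0)|+o(1)\bigr)\qquad(t\to0).
\end{equation}

\textbf{Step 3.} Let $\gamma:[0,1]\to Z_\epsilon$ be a Lipschitz path, and put $F(t)=\bar d(K\gamma(0),K\gamma(t))$. Given $t_0$, we may translate $\gamma$ by an element of $K$ and use a local section of $K\to K/K_0$ to write
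\[
\gamma(t_0+t)=k(t)\bigl([1,0,w(t)],K_\epsilon\bigr),\qquad k(0)=1,\quad w(0)=0,
\]
with $k$ and $w$ Lipschitz. By \eqref{eq:normal}, all Dini derivatives of $F$ at $t_0$ are finite.

There are finitely many orbit types. So for almost every $t_0$, the path is differentiable at $t_0$, and $t_0$ is a limit of other times at which $\gamma$ has the same orbit type. At these times $w$ lies in $E^{K_0}$, whence $v=\dot w(0)\in E^{K_0}$. Apply \eqref{eq:along} with $\eta=\dot k(0)$, and \eqref{eq:normal} to the remainder $w(t)-tv=o(t)$. This bounds the Dini derivatives of $F$ at $t_0$ by $|\dot\gamma(t_0)|$ in absolute value.

A function whose Dini derivatives are finite everywhere, and bounded almost everywhere by an integrable function, is absolutely continuous \cite[Chapter VII]{Sa37}. Therefore $F(1)$ is at most the length of $\gamma$. This proves $\bar d\le d_\epsilon$.
\end{proof}

\section{Comparison of K\"ahler quotients}\label{sec:proof}

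\subsection{Proofs of the main results}
Let $Y^\circ$ be the intersection of the finitely many sets $Y_\cC$. It is open and dense in $Y$, and by Proposition \ref{flow} it is contained in every $Y^{ss}_\alpha$.

\begin{proof}[Proof of Theorem \ref{main}]
First let $y,y'\in Y^\circ$ and $\alpha,\beta\in\overline\cC$. Consider the distance between the images of $y$ and $y'$ as the level moves along $\Gamma_{\alpha\beta}$. By Propositions \ref{flow} and \ref{limit}, it is continuous at the two ends. Corollary \ref{deriv} and \eqref{eq:line} then give \eqref{eq:main}.

For general $\alpha,\beta\in\Delta$, the hyperplanes of $\mathcal W$ cut the segment $[\alpha,\beta]$ into a bounded number of pieces, each contained in the closure of a chamber. Adding the estimates for the pieces proves \eqref{eq:main} for $y,y'\in Y^\circ$. It extends to $Y^{ss}_\alpha\cap Y^{ss}_\beta$ by density, since the maps $\Pi_\alpha,\Pi_\beta$ and the distances $d_\alpha,d_\beta$ are continuous.

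The closure of $\{(\Pi_\alpha y,\Pi_\beta y):y\in Y^\circ\}$ in $X_\alpha\times X_\beta$ is compact, and its two projections have dense image. They are therefore surjective. So this closure is a correspondence with distortion at most $C|\alpha-\beta|^{1/2}$, which bounds the Gromov--Hausdorff distance.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Since $\xi$ is regular, $X_\xi=Y^{ss}_\xi/G$, and $\Pi_\epsilon$ descends to the holomorphic map $f_{\xi,\epsilon}$. Its image is compact and dense, so it is surjective. The estimate is \eqref{eq:main}.

For the last assertion we argue as in \cite[Section 3]{WY26}. Let $\epsilon\in\operatorname{int}\Delta$. By the Hilbert--Mumford criterion \cite[Chapter 12]{GRS21}, a point $y$ is stable for a level $\alpha$ in the open Weyl chamber if and only if, for every $\eta\ne0$, the limit of $\Psi^\eta_\alpha$ along the forward trajectory of $J\eta_Y$ through $y$ is positive. This limit is affine in $\alpha$, and $\epsilon$ is a convex combination of points in chambers. Hence the points of $Y^\circ$ are stable for $\epsilon$.

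By surjectivity and fact (iii) of Section \ref{sec:pre}, every stable orbit lies in $Y^{ss}_\xi$. So $f_{\xi,\epsilon}$ is biholomorphic over the stable quotient. The stable quotient and its inverse image are dense and have analytic complements. Thus $f_{\xi,\epsilon}$ is a proper modification.
\end{proof}

\subsection{Optimality of the exponent}

\begin{prop}\label{sharp}
Let $S^1$ act on $\mathbb{CP}^2$, with its Fubini--Study metric, with weights $(0,1,-1)$. Then $0$ is an interior wall, and for small $\xi>0$ the Gromov--Hausdorff distance between $X_\xi$ and $X_0$ is at least $c\sqrt\xi$. In particular, the exponent in Theorem \ref{main} and Corollary \ref{cor:main} cannot be increased.
\end{prop}

\begin{proof}
Put $p_j=|z_j|^2/|z|^2$. Up to a constant factor, which we ignore, $\Phi=p_1-p_2$. For $0\le\xi<1$ the level set is given by
\[
(p_0,p_1,p_2)=\Bigl((1-\xi)(1-t),\ \xi+\tfrac{1-\xi}2t,\ \tfrac{1-\xi}2t\Bigr),\qquad0\le t\le1.
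\]
The quotient is a sphere of revolution with poles at $t=0$ and $t=1$. The Fubini--Study metric is at least $\sum_j(d\sqrt{p_j})^2$, with equality along the meridians. So the diameter of $X_\xi$ is the length of a meridian, namely
\[
\ell(\xi)=\sqrt{\frac{1-\xi}8}\int_0^1\Bigl(\frac1t+\frac1{t+\xi'}+\frac2{1-t}\Bigr)^{1/2}dt,\qquad\xi'=\frac{2\xi}{1-\xi}.
\]
Both the prefactor and the integrand decrease with $\xi$. For $0<t<\xi'\le1/2$, the integrand is smaller than its value at $\xi=0$ by at least $ct^{-1/2}$. Hence $\ell(0)-\ell(\xi)\ge c\sqrt\xi$. The Gromov--Hausdorff distance is at least half the difference of the diameters.
\end{proof}

\appendix

\section{Invariant K\"ahler metrics on flag manifolds}\label{app}

We need estimates on $\F$ which remain uniform as some of the $a_i$ tend to zero. The positivity in (ii) below is the theorem of Li--Petersen \cite{LP26}, and the exponential damping of a tangent vector is the device of their proof. We give the computation because we need the dependence on the $a_i$.

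\begin{lem}\label{flag}
Give $\F$ the metric $\sum_ia_ig_i$, with all $a_i>0$. The following hold with constants independent of the $a_i$.
\begin{itemize}
\item[(i)] $|\nabla\eta_\F|\le C|\eta|$ for $\eta\in\kk$.
\item[(ii)] $\Rm(v,Jv,Jv,v)\ge c\sum_ia_i|v|_i^4$ for every tangent vector $v$.
\item[(iii)] Suppose that $a_i\ge R^2$ for $i\in\sL$. Put $\iota=(\sqrt{a_i}\,\iota_i)_{i\in\sL}$ and $\mathcal V=\ker d\iota$. Then $|\nabla d\iota|\le C/R$, and $|\Rm(v,\cdot,\cdot,\cdot)|\le C|v|/R^2$ for $v\perp\mathcal V$.
\end{itemize}
\end{lem}

\begin{proof}
We work at the base point. The root spaces are orthogonal for every $g_i$, and $g_i$ is nonzero exactly on those whose root involves the $i$-th simple root.

(i) The Hessian of $\phi^\eta_\alpha$ is $J$-invariant, so it is determined by $\partial\bar\partial\phi_\alpha^\eta$. It is therefore the sum of the pull-backs of the Hessians of the $\phi^\eta_{\varpi_i}$ on $\F_{\varpi_i}$, with coefficients $a_i$. Each of these Hessians is bounded by $C|\eta|g_i$.

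(iii) Every $v\perp\mathcal V$ is the value of a field $\zeta_\F$ with $|\zeta|\le C|v|/R$. Differentiating $d\iota(\zeta_\F)=\zeta\iota$ gives
\[
\nabla d\iota(w,\zeta_\F)=\zeta\,d\iota(w)-d\iota(\nabla_w\zeta_\F),
\]
which is $O(|\zeta||w|)$ by (i). The fibers of $\iota$ are components of fixed point sets of tori, hence totally geodesic. So $\nabla d\iota$ vanishes on $\mathcal V\times\mathcal V$. This proves the first estimate.

By Kostant's formula for Killing fields, the curvature operator of the pair $\eta_\F,\zeta_\F$ is a signed sum of $[\nabla\eta_\F,\nabla\zeta_\F]$ and $\nabla[\eta,\zeta]_\F$. Thus
\[
|\Rm(v,v',\cdot,\cdot)|\le C|v||v'|/R^2\qquad(v,v'\perp\mathcal V).
\]
Now evaluate $\Rm$ on root vectors, two of type $(1,0)$ and two of type $(0,1)$. By $T$-invariance, the value vanishes unless the two pairs of positive roots have the same sum. In that case, if one root involves an index in $\sL$, then so does a root of the other pair. The K\"ahler symmetries move these two vectors to the first two places, and the preceding bound applies.

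(ii) We may assume $K$ semisimple and simply connected. Let $v_i$ be unit highest weight vectors of the fundamental representations, and let $\mathfrak n$ be the sum of the negative root spaces. After relabeling and multiplying the $g_i$ by fixed constants, a K\"ahler potential on the big cell is
\[
\sum_ia_i\log|e^Zv_i|^2,\qquad Z\in\mathfrak n.
\]
Let $*$ be the conjugate-linear map of $\mathfrak g$ equal to $-1$ on $\kk$. Put $\langle A,B\rangle=\kappa(A,B^*)$, where $\kappa$ is the Killing form. Let $\mathsf h$ be the $\kappa$-dual of $\sum a_i\varpi_i$, and put $\sD=-\operatorname{ad}\mathsf h$, which is positive on $\mathfrak n$. Since $N^*v_i=0$ for $N\in\mathfrak n$, we have
\begin{equation}\label{eq:D}
\sum_ia_i\langle Av_i,Nv_i\rangle=\langle A,\sD N\rangle\qquad(A\in\mathfrak g,\ N\in\mathfrak n).
\end{equation}

Let $U\in\mathfrak n$ represent $v$. Put $P=[U,\sD U]$ and $M=[U^*,U]$, and let $M_0$ and $M_-$ be the components of $M$ in the Cartan subalgebra and in $\mathfrak n$. Restrict the potential to the holomorphic curve $Z=zU-\frac12z^2\sD^{-1}P$. The coefficient $q$ of $|z|^4$ is given by
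\[
4q=\sum_ia_i\bigl(|(U^2-\sD^{-1}P)v_i|^2-2|Uv_i|^4\bigr).
\]
By the Gauss equation, $\Rm(v,Jv,Jv,v)\ge-c_0q$ for a universal $c_0>0$. Using \eqref{eq:D} and the identities $U^*Uv_i=Mv_i$ and $U^*U^2v_i=[M,U]v_i+2UMv_i$, we find
\begin{equation}\label{eq:4q}
4q=\langle[M,U],\sD U\rangle+2\langle M_-,\sD M_-\rangle-\langle P,\sD^{-1}P\rangle.
\end{equation}

Now replace $U$ by $U(s)=e^{-s\sD}U$, and form $M(s)$ and $P(s)=e^{-s\sD}P$ from it. Put $E=[U^*,U']$. Then
\[
M'=E+E^*,\qquad[\mathsf h,M]=E-E^*,\qquad M''-[\mathsf h,[\mathsf h,M]]=4[U'^*,U'].
\]
Invariance of $\kappa$ and the Jacobi identity give
\[
\langle[M,U],\sD U\rangle=\tfrac12\langle M,M'\rangle,\qquad\langle[U'^*,U'],M\rangle=|E|^2-|P|^2.
\]
Since $|M'|^2+|[\mathsf h,M]|^2=4|E|^2$, it follows that
\[
\frac d{ds}\langle M,M'\rangle=2\bigl(|M'|^2+|[\mathsf h,M]|^2\bigr)-4|P|^2.
\]
We integrate over $[0,\infty)$, use $2\int_0^\infty|P|^2ds=\langle P,\sD^{-1}P\rangle|_{s=0}$, and substitute in \eqref{eq:4q}. This gives
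\begin{align*}
-4q&=\int_0^\infty\bigl(|M'|^2+|[\mathsf h,M]|^2\bigr)ds-2\langle M_-,\sD M_-\rangle\big|_{s=0}\\
&=\int_0^\infty\bigl(|M_0'|^2+2|M_-'+\sD M_-|^2\bigr)ds.
\end{align*}

Finally, write $U=\sum_\sigma U_\sigma$, where $\sigma$ runs over the positive roots and $U_\sigma$ has weight $-\sigma$. Then
\[
M_0(s)=\sum_\sigma e^{-2\sigma(\mathsf h)s}|U_\sigma|^2\,\mathsf h_\sigma,
\]
where $\mathsf h_\sigma$ is dual to $\sigma$. The vectors $\mathsf h_\sigma$ lie in an open half-space, so
\[
\int_0^\infty|M_0'|^2ds\ge c\sum_\sigma\sigma(\mathsf h)|U_\sigma|^4.
\]
The number $\sigma(\mathsf h)$ is comparable to the sum of those $a_i$ for which $\sigma$ involves the $i$-th simple root. Hence the last sum is comparable to $\sum_ia_i|v|_i^4$, which proves (ii).
\end{proof}

\end{document}
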